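\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\trivlist
  \item[\hskip\labelsep{\itshape Proof.}]\upshape}{\nobreak\noindent
  $\square$\endtrivlist}
\newenvironment{other}[1]{\refstepcounter{theorem}\trivlist
  \item[\hskip\labelsep{\itshape #1~\thetheorem.}]\upshape}{\endtrivlist}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\upshape\theenumi}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Eu{Eu}
\DeclareMathOperator\wt{wt}
\newcommand\GL{{\mathbf{GL}}}
\newcommand\fZ{\mathbf f_{\mathbb Z}}
\newcommand\fp{\mathbf f_{\mathbb F_p}}
\newcommand\Fia{\mathcal F_{\mathbf i,\mathbf a}}
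\newcommand\tFia{\widetilde{\mathcal F}_{\mathbf i,\mathbf a}}
\newcommand\Tia{\Theta_{\mathbf i}^{(\mathbf a)}}
\newcommand\EO{\mathbf E_{\mathbf V,\Omega}}

\begin{document}
\title{The semicanonical basis and the Frobenius morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that, for every symmetric Kac-Moody algebra and in every
positive characteristic, the kernel of each power of the Frobenius
morphism is spanned by a subset of Lusztig's semicanonical basis, and
that this subset can be read on the crystal. The same assertion is
known to be false for the canonical basis. It comes from an integral
statement: explicit multiples of the semicanonical basis vectors form
a basis of the ideal generated by the Chevalley generators in the
Kostant form. As an application, we show that in type $ADE$ a
congruence on the stalks of a canonical basis sheaf suffices to make
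its singular support reducible.
\end{abstract}

{\small Mathematics Subject Classification: 17B37 (Primary)\thinspace;
16G20 (Secondary).\\
Keywords: semicanonical basis, Frobenius morphism, characteristic
cycle, division algebra.}

\section{Introduction}
Let $\mathfrak n_+$ be the positive part of a symmetric Kac-Moody
algebra and let $\fZ$ be the Kostant form of $U(\mathfrak n_+)$. This
ring has two distinguished bases, both indexed by Kashiwara's crystal
$B(-\infty)$: the canonical basis $(G(b))$
\cite{Lusztig90,Lusztig91,Kashiwara91} and the semicanonical basis
$(S(b))$ \cite{Lusztig00}. For each power $q$ of a prime $p$, the
reduction of $\fZ$ modulo $p$ also has a Frobenius endomorphism $Fr_q$,
the model for Lusztig's quantum Frobenius morphism~\cite{Lusztig93}.
Its combinatorial counterpart is Kashiwara's dilation $b\mapsto qb$ of
the crystal~\cite{Kashiwara96}.

One would like a basis $(u_b)$ on which $Fr_q$ acts as it does on the
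divided powers of a single variable:
\begin{align}
\label{eq:Kernel}
Fr_q(u_b)&=0\quad\text{if $b\notin qB(-\infty)$,}\\
\label{eq:Exact}
Fr_q(u_{qb})&=u_b.
\end{align}
Baumann \cite{Baumann12} examined this question for the canonical
basis, in the quantum setting. He showed that \eqref{eq:Exact} holds up
to a unitriangular matrix, but that \eqref{eq:Kernel} is false in types
$A_5$ and $D_4$; see also~\cite{Roehrich26}. His first counterexample
is the very element whose singular support Kashiwara and Saito had
found to be reducible~\cite{KashiwaraSaito97}. Positive results are
known for certain cluster monomials~\cite{Song23} and for the theta
functions of cluster varieties~\cite{Mandel21}.

We show here that the semicanonical basis satisfies \eqref{eq:Kernel}
in all symmetric types and for all $q$ (Theorem~\ref{th:Kernel}). This
is the shadow of a statement over $\mathbb Z$. For $b\neq1$, let $d(b)$
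be the largest integer $\ell$ such that $b\in\ell B(-\infty)$, and let
$J\subseteq\fZ$ be the two-sided ideal generated by the Chevalley
generators. Then (Theorem~\ref{th:Main})
$$J=\bigoplus_{b\neq1}\mathbb Z\,d(b)\,S(b).$$
Hermite's theorem that $n/\gcd(n,k)$ divides $\binom nk$ thus extends
to all the structure constants of the semicanonical basis.

The semicanonical basis is defined through the Euler characteristics
of varieties of flags in general modules over a preprojective algebra.
These modules cannot be classified, and we do not try to describe
them. We show instead that in the component indexed by $\ell b$, a
general module can be written with coefficients in a division algebra
of degree $\ell$ over $\mathbb Q$. Its flag varieties are then defined
over $\mathbb Q$, and the degrees of their closed points are forced to
be divisible. Twisting quiver representations by a division algebra is
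a familiar device in the study of moduli spaces
\cite{ReinekeSchroer17,HoskinsSchaffhauser20}, and the relation between
Euler characteristics and degrees of closed points is classical (see
for instance~\cite{EsnaultLevineWittenberg15}). As far as we know,
neither had been applied to these bases.

The same method applies to characteristic cycles, and it explains the
coincidence mentioned above. In type $ADE$, \emph{every} canonical
basis element that violates \eqref{eq:Kernel} has a reducible singular
support, and the violation can be detected on the dimensions of the
intersection cohomology stalks (Theorem~\ref{th:SingSupp}). The closest
earlier criterion that we know is that of Vilonen and Williamson
\cite{VilonenWilliamson13,Williamson15}, which deduces reducibility
from modular decomposition numbers. Ours involves only stalks with
coefficients in characteristic zero.

Our results on \eqref{eq:Exact} are less complete. We prove this
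equation for the semicanonical basis in types $A_n$ with $n\leq5$ and
$D_4$. In arbitrary type, we prove it up to a unitriangular matrix, and
we show that two large families of components, one of them wild, never
contribute an error term (Theorem~\ref{th:Exact}). We do not know
whether \eqref{eq:Exact} always holds.

Section~\ref{se:Back} collects the facts that we need on crystals and
nilpotent varieties. Section~\ref{se:DivAlg} contains the arithmetic
argument, which is turned into a description of $J$ in
Section~\ref{se:Adapted}. The Frobenius morphism is studied in
Section~\ref{se:Frob}, and singular supports in
Section~\ref{se:SingSupp}.

\section{Crystals and nilpotent varieties}
\label{se:Back}
We fix a symmetric generalized Cartan matrix, indexed by a finite set
$I$, and follow the conventions of~\cite{Baumann12}. The algebra
$\mathbf f\cong U(\mathfrak n_+)$ is generated over $\mathbb Q$ by
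elements $\theta_i$ of weight $\alpha_i$, and $\fZ$ is the subring
generated by the divided powers $\theta_i^{(n)}=\theta_i^n/n!$. It is
spanned by the monomials
$$\Tia=\theta_{i_1}^{(a_1)}\cdots\theta_{i_m}^{(a_m)},\qquad
\mathbf i\in I^m,\quad\mathbf a\in\mathbb N^m.$$
We write $\gcd(\mathbf a)$ for the greatest common divisor of the
$a_k$. The basis dual to a basis $(u_b)$ is denoted by $(u_b^*)$.

\subsection{String data and dilations}
\label{ss:Strings}
Choose an infinite sequence $\mathbf j=(j_1,j_2,\ldots)$ in which each
element of $I$ occurs infinitely often. For $b\in B(-\infty)$, put
$b_0=b$, $n_k=\varphi_{j_k}(b_{k-1})$ and
$b_k=\tilde f_{j_k}^{\,n_k}b_{k-1}$. The sequence
$\Phi(b)=(n_1,n_2,\ldots)$ has finite support, and
$b=\tilde e_{j_1}^{n_1}\tilde e_{j_2}^{n_2}\cdots1$. We order
$B(-\infty)$ by comparing these string data lexicographically, and we
set $\Theta_b=\Theta_{\mathbf j}^{(\Phi(b))}$.

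By Remark~2.5 in~\cite{Baumann12}, if $(u_b)$ is the canonical or the
semicanonical basis, then
\begin{equation}
\label{eq:Triang}
\Theta_b\in u_b+\sum_{c>b}\mathbb Z\,u_c.
\end{equation}
(The coefficients are integers because the canonical basis is a
$\mathbb Z$-basis of $\fZ$, and because the coefficients on the
semicanonical basis are Euler characteristics.) Hence $(\Theta_b)$ and
$(S(b))$ are $\mathbb Z$-bases of $\fZ$.

For each $\ell\geq1$, Kashiwara (\cite{Kashiwara96}, Theorem~3.2)
constructed a map from $B(-\infty)$ to itself, denoted by $S_\ell$
in~\cite{Baumann12} and by $b\mapsto\ell b$ here. It fixes the element
$1$ and satisfies
$$\ell(\tilde e_ib)=\tilde e_i^{\,\ell}(\ell b),\qquad
\varphi_i(\ell b)=\ell\varphi_i(b).$$
It follows that $\Phi(\ell b)=\ell\Phi(b)$. Conversely, if
$\Phi(b)=\ell\mathbf m$, then
$b=\ell(\tilde e_{j_1}^{m_1}\tilde e_{j_2}^{m_2}\cdots1)$. Setting
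$d(b)=\gcd(\Phi(b))$, we therefore have
$$b\in\ell B(-\infty)\ \Longleftrightarrow\ \ell\mid d(b).$$
In particular $d(b)$ does not depend on $\mathbf j$. It vanishes only
for $b=1$.

\subsection{Background on the semicanonical basis}
\label{ss:Semican}
Let $H$ be the set of oriented edges $h:h'\to h''$ of the Dynkin
diagram, with its involution $h\mapsto\overline h$. Let
$\Omega\subseteq H$ be an orientation without oriented cycles, and put
$\varepsilon(h)=1$ on $\Omega$ and $\varepsilon(h)=-1$ on
$\overline\Omega$. For a finite dimensional $I$-graded complex vector
space $\mathbf V$, the group $G_{\mathbf V}=\prod_i\GL(\mathbf V_i)$
acts on
$$\mathbf E_{\mathbf V}=\bigoplus_{h\in H}
\Hom(\mathbf V_{h'},\mathbf V_{h''})$$
and on the subspace $\EO$ obtained by summing over $\Omega$ only. The
nilpotent variety $\Lambda_{\mathbf V}$ consists of the nilpotent
$x\in\mathbf E_{\mathbf V}$ such that
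$\sum_{h''=i}\varepsilon(h)x_hx_{\overline h}=0$ for all $i$. We
regard its points as modules over the preprojective algebra. Its
irreducible components have the same dimension as $\EO$, and they are
indexed by the $b\in B(-\infty)$ whose weight is the dimension-vector
of $\mathbf V$. We denote them by $\Lambda_b$.

This indexation has the following inductive description
(\cite{Lusztig91}, Section~12; \cite{KashiwaraSaito97}, Section~5).
Let $\varphi_i(x)$ be the codimension in $\mathbf V_i$ of the sum of
the images of the $x_h$ with $h''=i$. Its general value on $\Lambda_b$
is $\varphi_i(b)$. Suppose that $b=\tilde e_i^{\,n}b'$ with
$\varphi_i(b')=0$, and write $\mathbf V=\mathbf V'\oplus W$ with
$W\subseteq\mathbf V_i$ of dimension $n$. Let $Y'$ be the dense open
subset of $\Lambda_{b'}\subseteq\Lambda_{\mathbf V'}$ on which
$\varphi_i=0$, and let $Y$ be the set of $x\in\Lambda_{\mathbf V}$
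that stabilize $\mathbf V'$ and restrict to a point $x'\in Y'$. Such an
$x$ is given by $x'$ and by maps $y_h:W\to\mathbf V'_{h''}$, for
$h'=i$, subject to
\begin{equation}
\label{eq:Fibre}
\sum_{h''=i}\varepsilon(h)\,x'_h\,y_{\overline h}=0.
\end{equation}
Thus $Y$ is a vector bundle over $Y'$. The component $\Lambda_b$ is the
closure of $G_{\mathbf V}Y$.

Let $\Fia$ be the variety of graded flags
$\mathbf V=\mathbf V^0\supseteq\cdots\supseteq\mathbf V^m=0$ in which
$\mathbf V^{k-1}/\mathbf V^k$ has dimension-vector $a_k\alpha_{i_k}$,
and let $\Fia(x)$ be the subvariety of $x$-stable flags. For each
$x\in\Lambda_{\mathbf V}$, there is a homogeneous linear form
$\delta_x$ on $\mathbf f$ such that
$$\bigl\langle\delta_x,\Tia\bigr\rangle=\chi(\Fia(x)),$$
where $\chi$ is the Euler characteristic. The semicanonical basis is
defined by the condition that $S(b)^*=\delta_x$ for all $x$ in a dense
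open subset of $\Lambda_b$ \cite{Lusztig00}.

\section{Division algebras}
\label{se:DivAlg}
In this section, we fix $\ell\geq1$, a central division algebra $D$
over $\mathbb Q$ of dimension $\ell^2$, and an isomorphism
$D\otimes_{\mathbb Q}\mathbb C\cong\End(\mathbb C^\ell)$. Such an
algebra exists for every $\ell$ (see \cite{Pierce82}, Chapter~18).

\subsection{Rational points}
We take $\mathbf V_i=\mathbb C^{\nu_i}\otimes\mathbb C^\ell$. The
matrices with entries in $D$ then form a $\mathbb Q$-structure on each
space $\Hom(\mathbf V_i,\mathbf V_j)$. An element of
$\mathbf E_{\mathbf V}$ or of $G_{\mathbf V}$ will be called a
$D$-point if all its components are such matrices. The $D$-points are
Zariski dense in $G_{\mathbf V}$, because this group is open in
$\prod_i\End(\mathbf V_i)$.

\begin{proposition}
\label{pr:Density}
Let $b\in B(-\infty)$ have weight $\sum_i\nu_i\alpha_i$. Then the
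$D$-points of $\Lambda_{\ell b}$ are Zariski dense in
$\Lambda_{\ell b}$.
\end{proposition}
\begin{proof}
We argue by induction on the weight, the case $b=1$ being trivial.
Write $b=\tilde e_i^{\,n}b'$ with $n>0$ and $\varphi_i(b')=0$. Then
$\ell b=\tilde e_i^{\,\ell n}(\ell b')$ and $\varphi_i(\ell b')=0$.
We apply the construction of Section~\ref{ss:Semican} to
$$\mathbf V'_i=\mathbb C^{\nu_i-n}\otimes\mathbb C^\ell,\qquad
W=\mathbb C^n\otimes\mathbb C^\ell,$$
and obtain a vector bundle $Y\to Y'$, where $Y'$ is open and dense in
$\Lambda_{\ell b'}$.

By induction, the $D$-points are dense in $Y'$. If $x'$ is one of
them, then \eqref{eq:Fibre} is a linear system defined over
$\mathbb Q$, so the $D$-points are dense in the fiber of $Y$ over $x'$.
They are therefore dense in $Y$. Since a $D$-point of $G_{\mathbf V}$
carries $D$-points to $D$-points, they are dense in $G_{\mathbf V}Y$,
hence in $\Lambda_{\ell b}$.
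\end{proof}

\subsection{Twisted flag varieties}
\label{ss:Twisted}
The right $D\otimes\mathbb C$-module $D^{\nu_i}\otimes\mathbb C$ is
isomorphic to $\Hom(\mathbb C^\ell,\mathbf V_i)$, and its submodules
are the spaces $\Hom(\mathbb C^\ell,U)$, for $U\subseteq\mathbf V_i$.
This gives $\Fia$ the structure of a smooth projective variety over
$\mathbb Q$: its points over a field $K$ are the graded flags of right
$D\otimes K$-submodules of $\bigoplus_iD^{\nu_i}\otimes K$ whose
$k$-th subquotient is concentrated at $i_k$ and has dimension
$\ell a_k$ over $K$. Matrices with entries in $D$ act on the left, so
the condition that $x$ stabilize a flag defines a subvariety of
$\mathbf E_{\mathbf V}\times\Fia$ over $\mathbb Q$.

\begin{lemma}
\label{le:Index}
Let $X$ be a projective scheme over $\mathbb Q$. If an integer $n$
divides the degree of each closed point of $X$, then $n$ divides
$\chi(X(\mathbb C))$.
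\end{lemma}
\begin{proof}
We may assume that $X$ is reduced, and we use induction on its
dimension. Take a projective resolution $\widetilde X\to X$ over
$\mathbb Q$, which is an isomorphism outside nowhere dense closed
subschemes $\widetilde Z$ and $Z$. Then
$\chi(X)=\chi(\widetilde X)-\chi(\widetilde Z)+\chi(Z)$. The three
schemes on the right map to $X$, so they inherit the assumption. The
induction applies to $Z$ and $\widetilde Z$. Lastly,
$\chi(\widetilde X)$ is the degree of a zero-cycle on $\widetilde X$,
namely the top Chern class of the tangent bundle.
\end{proof}

\begin{lemma}
\label{le:Subvar}
If a closed subvariety $X\subseteq\Fia$ is defined over $\mathbb Q$
for the above structure, then $\ell$ divides
$\gcd(\mathbf a)\,\chi(X)$.
\end{lemma}
\begin{proof}
Let $K$ be the residue field of a closed point of $X$. The $k$-th
subquotient of the corresponding flag is a right $D$-module, of
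dimension $[K:\mathbb Q]\,\ell a_k$ over $\mathbb Q$. As $D$ is a
division algebra, this dimension is a multiple of $\ell^2$. Thus
$\ell$ divides $[K:\mathbb Q]\,a_k$ for each $k$, and
Lemma~\ref{le:Index} applies with $n=\ell/\gcd(\ell,a_1,\ldots,a_m)$.
\end{proof}

\begin{corollary}
\label{co:Divis}
For all $b\in B(-\infty)$ and all $(\mathbf i,\mathbf a)$, the integer
$\gcd(\mathbf a)\,\bigl\langle S(\ell b)^*,\Tia\bigr\rangle$ is
divisible by~$\ell$.
\end{corollary}
\begin{proof}
By Proposition~\ref{pr:Density}, there is a $D$-point $x$ such that
$S(\ell b)^*=\delta_x$. The variety $\Fia(x)$ is then defined over
$\mathbb Q$, and we apply Lemma~\ref{le:Subvar}.
\end{proof}

\section{Adapted bases}
\label{se:Adapted}
\subsection{The ideal generated by the Chevalley generators}
Recall that $J$ is the two-sided ideal of $\fZ$ generated by the
$\theta_i$. Let $(u_b)$ be a $\mathbb Z$-basis of $\fZ$ indexed by
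$B(-\infty)$, with $u_b$ of weight $\wt(b)$. We say that this basis is
adapted if the elements $d(b)u_b$, for $b\neq1$, form a
$\mathbb Z$-basis of $J$.

\begin{lemma}
\label{le:Adapted}
The basis $(u_b)$ is adapted if and only if
\begin{equation}
\label{eq:Adapted}
d(b)\ \text{ divides }\ \gcd(\mathbf a)\,
\bigl\langle u_b^*,\Tia\bigr\rangle
\end{equation}
for all $b\neq1$ and all $(\mathbf i,\mathbf a)$.
\end{lemma}
\begin{proof}
The ideal $J$ is spanned by the monomials in which some exponent is
equal to $1$. It contains each $a_k\Tia$, because
$a\theta_i^{(a)}=\theta_i\theta_i^{(a-1)}$ for $a\geq1$. It is
therefore spanned by the elements $\gcd(\mathbf a)\Tia$. Set
$$J_u=\sum_b\mathbb Z\,d(b)u_b\qquad\text{and}\qquad
J_\Theta=\sum_b\mathbb Z\,d(b)\Theta_b.$$
We see that $J_\Theta\subseteq J$ and that \eqref{eq:Adapted} means
$J\subseteq J_u$. In each weight $\nu\neq0$, the subgroups $J_\Theta$
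and $J_u$ have the same finite index $\prod_{\wt(b)=\nu}d(b)$ in
$\fZ$. The inclusion $J\subseteq J_u$ thus forces $J=J_u$.
\end{proof}

Corollary~\ref{co:Divis} gives \eqref{eq:Adapted} for $u_b=S(b)$, by
taking $\ell=d(b)$. We have thus proved our main result.

\begin{theorem}
\label{th:Main}
In any symmetric Kac-Moody type, the semicanonical basis is adapted.
\end{theorem}

In particular $S(b)^*$ maps $J$ onto $d(b)\mathbb Z$, so the
divisibility in Corollary~\ref{co:Divis} cannot be improved.

\begin{corollary}
\label{co:Hermite}
For $b\neq1$, the coefficient of $S(b)$ in a product $S(b')S(b'')$ is
divisible by
$$\frac{d(b)}{\gcd(d(b),d(b'),d(b''))}.$$
\end{corollary}
\begin{proof}
Both $d(b')S(b')S(b'')$ and $d(b'')S(b')S(b'')$ lie in the ideal $J$.
\end{proof}

\subsection{Further examples}
\label{ss:FurEx}
Here the Cartan matrix is of finite type. The $G_{\mathbf V}$-orbits
$\mathscr O_b\subseteq\EO$ are then indexed by elements of
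$B(-\infty)$, and $\Lambda_b$ is the closure of the conormal bundle of
$\mathscr O_b$ in $\mathbf E_{\mathbf V}=T^*\EO$. The multiplicities
of the indecomposable representations in a point of $\mathscr O_b$ form
a Lusztig datum of $b$. They are multiplied by $\ell$ when $b$ is
replaced by $\ell b$, so their greatest common divisor is $d(b)$. (For
these facts, see \cite{Baumann12}, Section~4.3 and Lemma~6.2.)

To $u\in\fZ$, we attach the function $x\mapsto\langle\delta_x,u\rangle$
on $\EO$. This identifies each weight space of $\fZ$ with a group of
invariant $\mathbb Z$-valued functions. The element $G(b)$ becomes the
function that gives the total dimension of the stalks of the
intersection cohomology complex $L_b$ of $\overline{\mathscr O_b}$;
these stalks are concentrated in degrees of one parity
(\cite{Lusztig90}, Section~10; \cite{Lusztig91}, Section~10).

We obtain two more $\mathbb Z$-bases of $\fZ$: the characteristic
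functions $\mathbf 1_b$ of the orbits, and the local Euler
obstructions $\Eu_b$ of their closures. Up to sign, the coefficient of
$\Eu_b$ in a function is the multiplicity of $[\Lambda_b]$ in the
characteristic cycle of that function.

\begin{proposition}
\label{pr:Euler}
The bases $(\mathbf 1_b)$ and $(\Eu_b)$ are adapted.
\end{proposition}
\begin{proof}
We check \eqref{eq:Adapted} for an element $\ell b$, with the notation
of Section~\ref{se:DivAlg}. The orbit $\mathscr O_b$ contains a point
$x$ with rational entries, so $\mathscr O_{\ell b}$ contains the
$D$-point $x\otimes1$. The coefficient of $\mathbf 1_{\ell b}$ in
$\Tia$ is $\chi(\Fia(x\otimes1))$, and Lemma~\ref{le:Subvar} applies.

Let $\tFia\subseteq\EO\times\Fia$ be the smooth variety of pairs
formed by a representation and a stable flag. The function $\Tia$ is
the direct image of the constant function $1$ on $\tFia$. Its
characteristic cycle is obtained, up to sign, by taking the refined
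intersection product of the conormal bundle of $\tFia$ with
$T^*\EO\times\Fia$, and pushing it forward to $T^*\EO$
(\cite{Sabbah85}, Theorem~2.2; see also \cite{Baumann12}, Remark~5.3).
The set-theoretic intersection lies above $\Lambda_{\mathbf V}$
(\cite{Lusztig91}, Section~13).

Since traces of elements of $D$ are rational, the identification
$T^*\EO=\mathbf E_{\mathbf V}$ and all these varieties are defined
over $\mathbb Q$ for the twisted structures. The intersection product
is therefore represented by an integral combination of subvarieties
$Z\subseteq\Lambda_{\mathbf V}\times\Fia$ that are defined over
$\mathbb Q$ and have the dimension of $\Lambda_{\mathbf V}$. The
multiplicity of $[\Lambda_{\ell b}]$ in the direct image of $[Z]$ is
the cardinality of the fiber of $Z$ above a general point of
$\Lambda_{\ell b}$. By Proposition~\ref{pr:Density}, we can choose a
$D$-point. The fiber is then a finite subvariety of $\Fia$ defined over
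$\mathbb Q$, and Lemma~\ref{le:Subvar} applies again.
\end{proof}

\begin{corollary}
\label{co:Euler}
For $b\neq1$, the local Euler obstruction of $\overline{\mathscr O_c}$
along $\mathscr O_b$ is divisible by $d(b)/\gcd(d(b),d(c))$.
\end{corollary}
\begin{proof}
Expand the element $d(c)\Eu_c$ of $J$ on the basis $(\mathbf 1_b)$.
\end{proof}

\section{The semicanonical basis and the Frobenius morphism}
\label{se:Frob}
We return to an arbitrary symmetric Cartan matrix. We fix a prime $p$
and a power $q$ of $p$, and we set $\fp=\fZ\otimes\mathbb F_p$.

\subsection{The kernel}
The graded dual of $\fZ$ is a commutative ring. As the coproduct sends
$\theta_i^{(n)}$ to $\sum_k\theta_i^{(k)}\otimes\theta_i^{(n-k)}$, the
map
$\xi\mapsto\sum_{\mathbf a}\langle\xi,\Tia\rangle\,
t_1^{a_1}\cdots t_m^{a_m}$
is a ring homomorphism for each $\mathbf i$. The Frobenius morphism
$Fr_q:\fp\to\fp$ is the transpose of $\xi\mapsto\xi^q$. It is thus
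given by
$$Fr_q\bigl(\Tia\bigr)=
\begin{cases}
\Theta_{\mathbf i}^{(\mathbf a/q)}&\text{if $q$ divides
$\gcd(\mathbf a)$,}\\
0&\text{otherwise.}
\end{cases}$$

\begin{theorem}
\label{th:Kernel}
\begin{enumerate}
\item
\label{it:Ka}
For any adapted basis $(u_b)$, and in particular for the semicanonical
basis, the elements $u_b$ with $b\notin qB(-\infty)$ form a basis of
the kernel of $Fr_q$.
\item
\label{it:Kb}
For each $b\in B(-\infty)$ and each choice of $\mathbf j$ in
Section~\ref{ss:Strings},
$$Fr_q(S(qb))\in S(b)+\sum_{c>b}\mathbb F_p\,S(c).$$
\end{enumerate}
\end{theorem}
\begin{proof}
We have $Fr_q(\Theta_{qb})=\Theta_b$, and $Fr_q(\Theta_c)=0$ if
$q\nmid d(c)$. The latter monomials therefore form a basis of the
kernel. If $q\nmid d(c)$ and $q\mid d(b)$, then \eqref{eq:Adapted}
shows that $p$ divides $\langle u_b^*,\Theta_c\rangle$. The kernel is
thus contained in the span of the $u_b$ with $q\nmid d(b)$. These two
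spaces have the same dimension in each weight, which
proves~\ref{it:Ka}. Assertion~\ref{it:Kb} follows from
\eqref{eq:Triang}, because $b\mapsto qb$ is strictly increasing.
\end{proof}

\subsection{The remaining coefficients}
\label{ss:Exact}
Let us say that $b$ is exact if
$$S(qb)^*\equiv(S(b)^*)^q\pmod p$$
for all $p$ and $q$. Equivalently, $S(b)$ occurs in $Fr_q(S(c))$ only
for $c=qb$. Following~\cite{LapidShusterman26}, we call $\Lambda_b$
pseudorigid if $\Ext^1(x,x')=0$ for a general pair
$(x,x')\in\Lambda_b\times\Lambda_b$, the extensions being taken over
the preprojective algebra.

\begin{theorem}
\label{th:Exact}
\begin{enumerate}
\item
\label{it:Ea}
If $\Lambda_b$ is pseudorigid, then $b$ is exact.
\item
\label{it:Eb}
If $\Lambda_b=\EO$, then $b$ is exact.
\item
\label{it:Ec}
In type $A_n$ with $n\leq5$ and in type $D_4$, the semicanonical basis
satisfies both \eqref{eq:Kernel} and~\eqref{eq:Exact}.
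\end{enumerate}
\end{theorem}

Assertion~\ref{it:Ea} is a direct consequence of the multiplicativity
theorem of Geiss, Leclerc and Schr\"oer~\cite{GeissLeclercSchroer05}.
Assertion~\ref{it:Eb} covers the general representations of wild
quivers, for which that theorem does not apply.

\subsection{Proof of Theorem~\ref{th:Exact}~\ref{it:Ea}
and~\ref{it:Ec}}
Assume that $\Lambda_b$ is pseudorigid. By Theorem~1.2
in~\cite{CrawleyBoeveySchroer02}, the modules isomorphic to
$x_1\oplus\cdots\oplus x_q$, with the $x_k$ general in $\Lambda_b$, are
dense in a component $\Lambda_c$. According to
Section~\ref{ss:Semican}, the string datum of a component is computed
by successively removing from a general module the part of its top at
$j_1$, $j_2$, \dots. This process commutes with direct sums, so
$c=qb$. The identity $\delta_{x\oplus x'}=\delta_x\delta_{x'}$
(\cite{GeissLeclercSchroer05}, Section~7) now gives
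$S(qb)^*=(S(b)^*)^q$, which proves~\ref{it:Ea}.

To get~\ref{it:Ec}, we show that in these types all components are
pseudorigid. By Theorems~1.1 and~1.2 in~\cite{CrawleyBoeveySchroer02},
it suffices to treat a component $\Lambda_b$ whose general point is
indecomposable. The preprojective algebra is of finite or tame
representation type (see~\cite{GeissLeclercSchroer05}), so a general
orbit has codimension $r\leq1$ in $\Lambda_b$. Let $\nu=\wt(b)$ and let
$(\,,\,)$ be the symmetric form given by the Cartan matrix. By Lemma~1
in~\cite{CrawleyBoevey00},
\begin{equation}
\label{eq:CB}
\dim\Ext^1(x,x')=\dim\Hom(x,x')+\dim\Hom(x',x)-(\nu,\nu).
\end{equation}
It follows that $\dim\Ext^1(x,x)=2r$ for a general $x$, which settles
the case $r=0$.

Suppose that $r=1$. The general value of $\dim\Hom(x,x')$ is then
strictly less than that of $\dim\Hom(x,x)$. Indeed, these spaces would
otherwise form a vector bundle near a general point $(x,x)$ of the
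diagonal; the identity of $x$ would extend to a family of
isomorphisms, and the orbit of $x$ would be open. Formula
\eqref{eq:CB} thus gives $\dim\Ext^1(x,x')\leq2r-2=0$ for a general
pair.

\subsection{Proof of Theorem~\ref{th:Exact}~\ref{it:Eb}}
Number the vertices $i_1$, \dots, $i_n$ so that the arrows of $\Omega$
go from smaller to larger indices. If $\Lambda_b=\EO$, then
$b=\tilde e_{i_1}^{\,\nu_1}\cdots\tilde e_{i_n}^{\,\nu_n}1$, where
$\nu_k=\dim\mathbf V_{i_k}$. Hence
$\Lambda_{pb}=\mathbf E_{\mathbf V\otimes\mathbb C^p,\Omega}$, and it
is enough to treat the case $q=p$. In view of
Corollary~\ref{co:Divis}, we have to show that
\begin{equation}
\label{eq:Lucas}
\chi(Z')\equiv\chi(Z)\pmod p,
\end{equation}
where $Z=\Fia(x)$ and $Z'=\mathcal F_{\mathbf i,p\mathbf a}(x')$ for
general points $x\in\Lambda_b$ and $x'\in\Lambda_{pb}$.

Let $T$ be the tangent bundle of $\mathcal F=\Fia$ and let $E$ be the
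quotient of the trivial bundle $\EO\times\mathcal F$ by $\tFia$. The
elements of $\EO$ define sections that generate $E$. Therefore $Z$ is
the transverse zero locus of a section of $E$. We define
$\mathcal F'$, $T'$ and $E'$ in the same way from
$\mathbf V\otimes\mathbb C^p$ and $(\mathbf i,p\mathbf a)$.

Let $\Gamma\cong(\mathbb Z/p)^2$ be the subgroup of
$\mathbf{PGL}_p(\mathbb C)$ generated by the cyclic permutation of the
coordinates and by the diagonal matrix with entries $e^{2\pi ik/p}$. It
acts on $\mathcal F'$ and on $E'$. Its lifts span $\End(\mathbb C^p)$,
which is the regular representation of $\Gamma$ under conjugation.
Consequently the fixed locus of $\Gamma$ in $\mathcal F'$ is
$\mathcal F$, and $T'$ and $E'$ restrict there to
$T\otimes\mathbb C[\Gamma]$ and $E\otimes\mathbb C[\Gamma]$.

We work in $\Gamma$-equivariant cohomology with coefficients in
$\mathbb F_p$. Products indexed by a bundle are taken over its Chern
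roots. Consider the Laurent series in $t^{-1}$
$$I(t)=\int_{\mathcal F'}\ \prod_{z\in T'}(t+z)
\prod_{y\in E'}\frac y{t+y}.$$
If $t$ is given the degree of a Chern root, then the integrand is
homogeneous of top degree. So $I(t)$ involves no positive power of $t$,
and its constant term is the ordinary characteristic number
$\int_{Z'}c(T')/c(E')=\chi(Z')$, reduced modulo $p$.

The first Chern classes of the characters of $\Gamma$ form an
$\mathbb F_p$-plane, which generates a polynomial ring in two
variables. We extend scalars to the fraction field of that ring. The
polynomial $P(z)=\prod_\lambda(z+c_1(\lambda))$, where $\lambda$ runs
over the characters, is additive and has a simple zero at $0$. Set
$$R(z)=\frac{z\,P(t+z)}{P(z)}=z+P(t)\,\frac z{P(z)}.$$
The localization formula for elementary abelian $p$-groups
\cite{AlldayPuppe93} expresses $I(t)$ as the integral over
$\mathcal F$ of the restricted integrand, divided by the Euler class
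$\prod_{z\in T}P(z)/z$ of the normal bundle. Thus
$$I(t)=\int_{\mathcal F}\ \prod_{z\in T}R(z)\prod_{y\in E}
\frac y{R(y)}=\int_Z\ \prod_{z\in TZ}R(z).$$
The right-hand side is a polynomial in $P(t)$, with constant term
$\chi(Z)$. Since $I(t)$ involves no positive power of $t$, this
polynomial is constant. This proves~\eqref{eq:Lucas}.

\section{Singular supports}
\label{se:SingSupp}
We assume again that the Cartan matrix is of finite type and use the
notation of Section~\ref{ss:FurEx}. Applying
Theorem~\ref{th:Kernel}~\ref{it:Ka} to the three adapted bases
$(\mathbf 1_b)$, $(\Eu_b)$ and $(S(b))$, we obtain at once the
following result.

\begin{theorem}
\label{th:SingSupp}
Let $q$ be a power of a prime $p$ and let $c\in B(-\infty)$. The
following conditions are equivalent.
\begin{enumerate}
\item
$Fr_q(G(c))\neq0$ in $\fp$.
\item
For some $b$, the stalk of $L_c$ along $\mathscr O_{qb}$ has total
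dimension prime to $p$.
\item
For some $b$, the multiplicity of $[\Lambda_{qb}]$ in the
characteristic cycle of $L_c$ is prime to $p$.
\item
For some $b$, the coefficient of $S(qb)$ in $G(c)$ is prime to $p$.
\end{enumerate}
If they hold and $c\notin qB(-\infty)$, then the singular support of
$L_c$ is reducible and $G(c)\neq S(c)$.
\end{theorem}

In concrete terms, let $M$ be a representation of a Dynkin quiver in
which the multiplicity of some indecomposable summand is not divisible
by $q$. If the local intersection cohomology of its orbit closure has
dimension prime to $p$ at some representation of the form
$N^{\oplus q}$, then the singular support is reducible.

\begin{other}{Example}
In type $A_5$, consider the monomials
\begin{align*}
\xi&=\theta_2^{(2)}\theta_4^{(2)}\;
\theta_1^{(2)}\theta_3^{(4)}\theta_5^{(2)}\;
\theta_2^{(2)}\theta_4^{(2)},\\
\eta&=\theta_2\theta_4\;\theta_1\theta_3^{(2)}\theta_5\;
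\theta_2^{(2)}\theta_4^{(2)}\;\theta_1\theta_3^{(2)}\theta_5\;
\theta_2\theta_4.
\end{align*}
Baumann (\cite{Baumann12}, Proposition~5.1 and Theorem~5.2) shows that
$\xi=G(b_{2,0})$ and $\eta-\xi=G(b_{0,1})$, for two elements whose
Lusztig data give $d(b_{2,0})=2$ and $d(b_{0,1})=1$. Since $\eta$ lies
in $J$, its coefficients on $\Eu_{b_{2,0}}$ and on $S(b_{2,0})$ are
even, while those of $\xi$ are equal to $1$. It follows that
$[\Lambda_{b_{2,0}}]$ has odd multiplicity in the characteristic cycle
of $L_{b_{0,1}}$, and that $S(b_{2,0})$ has an odd coefficient in
$G(b_{0,1})$. We thus recover the examples of Kashiwara and
Saito~\cite{KashiwaraSaito97} and of Geiss, Leclerc and
Schr\"oer~\cite{GeissLeclercSchroer05} from the parity of the exponents
in two monomials. We also see that the canonical basis is not adapted.
\end{other}

\end{document}
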